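\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[all]{xy}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Cor}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem*{Theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Fin}{\mathcal{F}in}
\newcommand{\upi}{\underline{\pi}}
\newcommand{\Lin}{\mathbf{L}}
\newcommand{\xr}{\xrightarrow}
\newcommand{\map}{\operatorname{map}}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\tel}{\operatorname{tel}}
\newcommand{\colim}{\operatorname{colim}}
\newcommand{\Cyl}{\operatorname{Cyl}}
\newcommand{\id}{\operatorname{id}}
\numberwithin{equation}{section}

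\title[A short proof of the global comparison theorem]{A short proof of the global comparison between symmetric and orthogonal spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Hausmann's theorem that symmetric spectra are a model for global stable homotopy theory of finite groups. It rests on an explicit inverse to the forgetful functor from orthogonal to symmetric $G\Omega$-spectra and uses no model structure on $G$-symmetric spectra.
\end{abstract}
\maketitle
\setcounter{section}{-1}

\section{Introduction}

An orthogonal spectrum can be evaluated on the representations of any compact Lie group $G$, and so it determines a genuine $G$-homotopy type for every $G$. Global homotopy theory, as developed by Schwede \cite{Sch18}, studies orthogonal spectra up to the morphisms that are equivalences for all groups at once, or for all groups in a chosen family such as the family $\Fin$ of finite groups. The symmetric spectra of Hovey, Shipley and Smith \cite{HSS00} can only be evaluated on finite $G$-sets. Hausmann \cite{Hau19} proved that this suffices to recover the whole theory for finite groups. It is through his theorem that combinatorial constructions like global algebraic $K$-theory \cite{Sch22} become global homotopy types.

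The aim of this note is a simpler proof of that theorem \cite[Thms. 2.17 and 5.3]{Hau19}, in its complete form and with the original definitions.

\begin{Theorem*}[Theorems \ref{theo:model} and \ref{theo:quillen}]
Symmetric spectra of spaces or of simplicial sets admit a proper, cofibrantly generated and monoidal model structure whose weak equivalences are the global equivalences, whose cofibrations are the flat cofibrations, and whose fibrant objects are the level fibrant global $\Omega$-spectra. There is a positive version with the same properties. Each of these model categories is Quillen equivalent, via the forgetful functor, to orthogonal spectra with the $\Fin$-global model structure.
\end{Theorem*}

The original proof is built on the theory of $G$-symmetric spectra of \cite{Hau17}. It draws on the $G$-flat level and stable model structures, their gluing and monoidality properties, equivariant semistability, and the Quillen equivalence between $G$-symmetric and $G$-orthogonal spectra. The global model structure is obtained from these by Bousfield localization, and the comparison comes last. The later accounts known to us, such as \cite{Len20}, \cite{CLL23} and \cite{LLP25}, quote this comparison.

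We proceed in the opposite order and use no result of \cite{Hau17} or \cite{Hau19}. The main point is that a symmetric $G\Omega$-spectrum $Z$ can be turned into an orthogonal one by the formula
\[ (DZ)(V)=\tel_k\,\Omega^{kN}\big(Z(kN)\wedge S^V\big),\qquad N=G\sqcup G. \]
The suspension isomorphism shows that $D$ is inverse to the forgetful functor $U$ on $G\Omega$-spectra, up to level equivalence. An explicit adjunction then implies that the left adjoint $L$ of $U$ detects global equivalences between flat symmetric spectra. With this in hand, the model category axioms, properness and monoidality can be read off from orthogonal spectra. The argument needs no model structure on $G$-spectra and no semistability, and the unit $X\to ULX$ is treated without cell induction and without computing it on free spectra. Apart from standard facts on equivariant spaces and model categories, the only inputs are the three statements about orthogonal spectra listed in Section \ref{sec:input}.

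Several ingredients are adapted from earlier work. The functor $D$ is an equivariant telescope version of Shipley's detection functor \cite{Shi00}. The retract argument in Lemma \ref{lem:basic} is that of \cite[Thm. 3.1.11]{HSS00}. Lemma \ref{lem:susp} is a form of the classical suspension isomorphism (compare \cite[Prop. 3.5]{Hau17}), and the use of an even permutation in its proof is familiar from \cite{Hov01}. The functor $\Phi$ of Section \ref{sec:trivial} is an equivariant form of Schwede's global Borel construction \cite[Constr. 4.5.21]{Sch18}; it takes the place of the derived fixed points in \cite{Hau19}. The generating acyclic cofibrations and the shift in the proof of Lemma \ref{lem:J} are Hausmann's, and the verification of the axioms follows the pattern of \cite[Sec. 9]{MMSS01}. Our contribution is to use $D$ as an inverse to $U$ and to deduce everything else from this.

The note has four sections. Section \ref{sec:def} collects definitions and inputs. Section \ref{sec:inverse} constructs the inverse for a fixed group (Theorem \ref{theo:inverse}). Section \ref{sec:global} shows that $L$ detects global equivalences (Theorem \ref{theo:detect}), and Section \ref{sec:model} deduces the model structures and the Quillen equivalence.

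\section{Symmetric and orthogonal spectra}\label{sec:def}

\subsection{Evaluations and shifts}
All groups are finite, and spaces are compactly generated and weak Hausdorff. Spectra consist of based spaces unless simplicial sets are mentioned. The word \emph{spectrum} on its own refers to either a symmetric or an orthogonal spectrum, and a \emph{$G$-spectrum} is a spectrum with a $G$-action. An \emph{$H$-index} is a finite $H$-set in the symmetric case and a finite-dimensional orthogonal $H$-representation in the orthogonal case. We write $+$ for both disjoint union and direct sum. Where a representation is expected, a set $M$ stands for its linearization $\R^M$.

Let $X$ be a $G$-spectrum, $H\leq G$, and let $M$ and $P$ be $H$-indices. The value $X(M)$ is an $H$-space via the diagonal action, and there are equivariant structure maps $\sigma\colon X(M)\wedge S^P\to X(M+P)$. The shift $\sh^MX=X(M+-)$ is an $H$-spectrum, and the structure maps define a morphism of $H$-spectra $X\wedge S^M\to\sh^MX$ with adjoint
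\[ \alpha_M\colon X\to\Omega^M\sh^MX. \]
The forgetful functor $U$ from orthogonal to symmetric spectra is given by $(UT)(M)=T(\R^M)$. It has a strong symmetric monoidal left adjoint $L$ \cite[Sec. 3]{MMSS01}, and we denote the unit by $\eta$.

\subsection{Level and stable equivalences}\label{sec:equiv}
For symmetric spectra the following notions are those of \cite{Hau19}.

\begin{Def}[Equivariant notions]
A morphism $f$ of $G$-spectra is a \emph{$G$-level equivalence} if $f(M)^H$ is a weak equivalence for every $H\leq G$ and every $H$-index $M$. We write $[-,-]_G$ for morphisms in the localization at these maps. A $G$-spectrum $Z$ is a \emph{$G\Omega$-spectrum} if $\alpha_M\colon Z\to\Omega^M\sh^MZ$ is an $H$-level equivalence for all such $H$ and $M$. We call $f$ a \emph{$G$-stable equivalence} if $[f,Z]_G$ is bijective for every $G\Omega$-spectrum $Z$ of the same kind (symmetric or orthogonal).
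\end{Def}

\begin{Def}[Global notions]
A morphism $f$ of spectra is a \emph{global level equivalence} (\emph{global level fibration}) if $f(M)^G$ is a weak equivalence (Serre fibration) for every group $G$ and every faithful, or equivalently every, $G$-index $M$. We write $[-,-]$ for morphisms in the localization at the global level equivalences. A spectrum $X$ is a \emph{global $\Omega$-spectrum} if
\begin{equation}\label{eq:omega} X(M)^G\to\big(\Omega^PX(M+P)\big)^G \end{equation}
is a weak equivalence for all $G$ and all $G$-indices $M,P$ with $M$ faithful. The \emph{positive} versions of these three notions only involve non-empty $M$. Finally, a morphism of symmetric spectra is a \emph{global equivalence} if, with trivial actions, it is a $G$-stable equivalence for every $G$.
\end{Def}

The same definitions apply to symmetric spectra of simplicial sets, using Kan fibrations and derived loop spaces. Geometric realization and singular complex commute with evaluations and fixed points. They therefore induce inverse equivalences between the localizations at the $G$-level equivalences, under which the $G\Omega$-spectra correspond. So a simplicial morphism $f$ is a global equivalence if and only if $|f|$ is one.

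\subsection{Level model structure}
A morphism of symmetric spectra is a \emph{flat cofibration} if for each $n$ its $n$-th latching map (cf. \cite[Sec. 5.2]{HSS00}) is a cofibration in the genuine model structure on based $\Sigma_n$-spaces or $\Sigma_n$-simplicial sets. It is \emph{positive} if it is also an isomorphism in level $0$. For a finite $G$-set $M$ let $F^G_M$ be the left adjoint of $X\mapsto X(M)$, regarded as a functor from symmetric spectra to based $G$-objects. Let $i$ and $j$ run through the usual generating cofibrations and generating acyclic cofibrations of based spaces or simplicial sets, and put
\[ I=\{F^G_M(i)\},\qquad J^{lev}=\{F^G_M(j)\},\qquad\text{where } M=\{1,\dots,m\},\ G\leq\Sigma_m. \]
In the positive case we require $m\geq1$. The next result is routine; we recall the argument.

\begin{Prop}\label{prop:level}
The (positive) global level equivalences, (positive) global level fibrations and (positive) flat cofibrations form a proper model structure, which is topological or simplicial, respectively, and is generated by $I$ and $J^{lev}$. The pushout product of two (positive) flat cofibrations is again one.
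\end{Prop}
\begin{proof}
Level $n$ of $F^G_M(i)$ is the smash product of $i$ with the finite $\Sigma_n$-complex $(\bigvee_{M\hookrightarrow\{1,\dots,n\}}S^{n-M})/G$, and likewise for $j$. So relative $I$-cell complexes are levelwise $\Sigma_n$-cofibrations, and relative $J^{lev}$-cell complexes are levelwise acyclic ones. Thus the model structure exists by transfer along the functors $X\mapsto X(M)^G$ \cite[Thm. 11.3.2]{Hir03}, and it inherits properness from $\Sigma_n$-objects. The $n$-th latching map of $F^G_M(i)$ is $(\Sigma_m/G)_+\wedge i$ for $n=m$ and an isomorphism otherwise, so cofibrations are (positive) flat. Conversely, a (positive) flat cofibration lifts against the acyclic fibrations by induction on the level. The remaining claims can be checked on generators, where they follow from $F^G_MA\wedge F^K_PB\cong F^{G\times K}_{M+P}(A\wedge B)$.
\end{proof}

\subsection{What we use about orthogonal spectra}\label{sec:input}
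For an orthogonal $G$-spectrum $T$, $H\leq G$ and $q\geq0$ one sets $\pi^H_q(T)=\colim_V[S^{q+V},T(V)]^H$ and $\pi^H_{-q}(T)=\pi_0^H(\sh^{\R^q}T)$. A morphism that induces isomorphisms on all these groups is a \emph{$\upi_*$-isomorphism}. A \emph{$\Fin$-equivalence} is a morphism of orthogonal spectra which is a $\upi_*$-isomorphism for every finite group acting trivially.

\begin{enumerate}[(O1)]
\item For every $G$-representation $V$, the morphism $\alpha_V\colon T\to\Omega^V\sh^VT$ is a $\upi_*$-isomorphism, and $\Omega^V$ preserves and reflects $\upi_*$-isomorphisms. Hence $\sh^V$ preserves them. See \cite[Prop. 3.1.25]{Sch18} and \cite[Sec. III.3]{MM02}.
\item In a commutative square of orthogonal $G$-spectra, the map from the initial corner to the levelwise homotopy pullback is a $\upi_*$-isomorphism if and only if the map from the double mapping cylinder to the terminal corner is one. We then call the square \emph{exact}. A morphism of exact squares that is a $\upi_*$-isomorphism at three corners is one at the fourth. This expresses the agreement of the long exact sequences of homotopy fibers and mapping cones \cite[Thm. III.3.5]{MM02}.
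\item The global level equivalences and global level fibrations of orthogonal spectra belong to a model structure, the $\Fin$-level model structure. Its cofibrations and the $\Fin$-equivalences form the \emph{$\Fin$-global model structure}. The latter is stable, proper, topological and monoidal, and its fibrant objects are the global $\Omega$-spectra in the above sense. See \cite[Sec. 4.3]{Sch18}, in particular Theorem 4.3.17 and Proposition 4.3.24.
\end{enumerate}

Since $U$ preserves global level equivalences and fibrations, $(L,U)$ is a Quillen pair for the level model structures. In particular, $L$ takes flat cofibrations to cofibrations.

\section{An inverse to the forgetful functor}\label{sec:inverse}

In this section $G$ is a group and $N$ is a non-empty finite free $G$-set with an even number of orbits, for example $G\sqcup G$. The restriction of $N$ to a subgroup is a set of the same kind, so all results can be applied to subgroups as well.

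We use two properties of $N$. First, every $G$-representation embeds into some multiple $kN$. Second, the twist $\tau$ of $S^N\wedge S^N$ is based $G$-homotopic to the identity. Indeed, if $N$ has $2r$ orbits, then $\tau$ is induced by the isometry $\id\otimes t$ of $\R^G\otimes\R^{4r}$, where $t$ is an even permutation and so lies in the connected group $SO(4r)$.

\subsection{Two telescopes}
For a $G$-spectrum $X$ we consider the based $G$-space
\[ \omega X=\tel_k\,\Omega^{kN}X(kN). \]
Here $\tel$ is the reduced mapping telescope over $k\geq0$, and the transition map sends $g\colon S^{kN}\to X(kN)$ to $\sigma\circ(g\wedge S^N)$. With the same transition maps we form the $G$-spectrum $RX$ and, if $X$ is symmetric, the \emph{orthogonal} $G$-spectrum $DX$:
\begin{align*}
RX&=\tel_k\,\Omega^{kN}\sh^{kN}X, & (RX)(M)&\cong\omega(\sh^MX),\\
DX&=\tel_k\,\Omega^{kN}\Sigma^\infty X(kN), & (DX)(V)&=\omega(X\wedge S^V).
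\end{align*}
Note that $RU=UR$. The inclusion of the term $k=0$ is a natural morphism $a\colon X\to RX$. The structure maps $X(kN)\wedge S^M\to X(kN+M)$ and $T(kN)\wedge S^V\to T(kN+V)$ induce natural morphisms
\[ b\colon UDX\to RX\qquad\text{and}\qquad b\colon DUT\to RT \]
for symmetric $X$ and orthogonal $T$.

Telescopes commute with fixed points. Moreover, a compact subset of a telescope lies in a finite stage, which deformation retracts onto its last term. So, without any hypothesis on base points, the homotopy groups of a telescope are the colimits of those of its terms, and telescopes commute with $\Omega^V$ and with homotopy pullbacks up to weak equivalence. In particular, $R$ commutes with $\Omega^V$, shifts and homotopy pullbacks up to level equivalence. Since $\R^N$ contains a trivial line, $(\omega X)^H$ is naturally weakly equivalent to a loop space. To see that $(\omega f)^H$ is a weak equivalence it is therefore enough to check homotopy groups at the base point.

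\begin{Def}
A morphism $f$ of $G$-spectra is an \emph{$R$-equivalence} if $Rf$ is a $G$-level equivalence.
\end{Def}

If $f$ is an $R$-equivalence, then $\omega f=(Rf)(\emptyset)$ is a $G$-weak equivalence. Loop functors, shifts and restriction to subgroups preserve $R$-equivalences.

\begin{Lemma}\label{lem:basic}
The following hold for both kinds of $G$-spectra.
\begin{enumerate}[(i)]
\item If $f(M)^H$ is a weak equivalence for all $H\leq G$ and all $H$-indices $M$ containing a copy of $N$, then $f$ is an $R$-equivalence. In particular, $R$ preserves $G$-level equivalences.
\item If $Z$ is a $G\Omega$-spectrum, then $a\colon Z\to RZ$ is a $G$-level equivalence.
\item Every $R$-equivalence is a $G$-stable equivalence.
\item Every $G$-stable equivalence between $G\Omega$-spectra is a $G$-level equivalence.
\end{enumerate}
\end{Lemma}
\begin{proof}
In (i), $f$ induces a level equivalence on all terms of the telescope with $k\geq1$. In (ii), all transition maps are level equivalences. By (i) and (ii), for a $G\Omega$-spectrum $Z$ we can define
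\[ [X,Z]_G\to[RX,Z]_G,\qquad g\mapsto a_Z^{-1}\circ Rg. \]
This is a section of $a_X^*$, natural in $X$. So $[f,Z]_G$ is a retract of $[Rf,Z]_G$, which gives (iii). In (iv) the morphism becomes invertible in the localization by the Yoneda lemma, and the functors $X\mapsto X(M)^H$ to the homotopy category of spaces factor through that localization.
\end{proof}

\begin{Lemma}\label{lem:orth}
For a morphism $f$ of orthogonal $G$-spectra the following are equivalent: $f$ is a $\upi_*$-isomorphism; $f$ is an $R$-equivalence; $Uf$ is an $R$-equivalence. For every orthogonal $G$-spectrum $T$, the morphism $a\colon T\to RT$ is a $\upi_*$-isomorphism and $RT$ is a $G\Omega$-spectrum.
\end{Lemma}
\begin{proof}
The representations $kN$ are cofinal, so $\pi_q((RT)(V)^H)=\pi^H_q(\sh^VT)$ for $q\geq0$. By (O1), the first condition thus implies the second, which clearly implies the third. The third implies the first by taking trivial $V$. By (O1) the transition maps of $RT$ are $\upi_*$-isomorphisms, and hence so is $a$. Finally, for an $H$-representation $V$, the morphism $\alpha_V$ for $RT$ is the composite
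\[ RT\xr{R(\alpha_V)}R\,\Omega^V\sh^VT\xr{\ \simeq\ }\Omega^V\sh^VRT, \]
and $R(\alpha_V)$ is an $H$-level equivalence by (O1) and the first part.
\end{proof}

\subsection{Suspension}
The next lemma contains the one computation of this section.

\begin{Lemma}\label{lem:susp}
Let $V$ be a $G$-representation, and let $X$ and $Y$ be symmetric $G$-spectra.
\begin{enumerate}[(i)]
\item A morphism $f\colon X\to Y$ is an $R$-equivalence if and only if $\Omega^Vf$ is one.
\item The unit $\nu_V\colon X\to\Omega^V(X\wedge S^V)$ is an $R$-equivalence.
\item A morphism $X\wedge S^V\to Y$ is an $R$-equivalence if and only if its adjoint $X\to\Omega^VY$ is one.
\end{enumerate}
\end{Lemma}
\begin{proof}
Choose $V'$ and $l$ with $V+V'\cong lN$.

(i) If $\Omega^Vf$ is an $R$-equivalence, then so is $\Omega^{V'}\sh^{lN}\Omega^Vf\cong\Omega^{lN}\sh^{lN}f$. But $R(\Omega^{lN}\sh^{lN}X)$ is naturally isomorphic to the part $k\geq l$ of the telescope $RX$. So $f$ is an $R$-equivalence. The converse was noted above.

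(ii) First let $V=N$. The unit commutes with shifts and restrictions, so it suffices to show that $\omega(\nu_N)^G$ is a weak equivalence. Put $X_{(k)}=X(kN)$. Then $\omega(\nu_N)$ is the telescope of the maps
\[ \nu\colon A_k=\Omega^{kN}X_{(k)}\to B_k=\Omega^{kN+N}(X_{(k)}\wedge S^N),\qquad g\mapsto g\wedge S^N. \]
Define $s\colon B_k\to A_{k+1}$ by $s(h)=\sigma\circ h$. The composite $s\nu$ is the transition map $A_k\to A_{k+1}$. The composite $\nu s$ and the transition map $B_k\to B_{k+1}$ send $h$ to
\[ (\sigma\wedge S^N)\circ(h\wedge S^N)\qquad\text{and}\qquad(\sigma\wedge S^N)\circ(X_{(k)}\wedge\tau)\circ(h\wedge S^N)\circ(S^{kN}\wedge\tau), \]
respectively. Since $\tau\simeq\id$, these two maps are based $G$-homotopic. So $s$ induces an inverse to $\colim_k\pi_q(A_k^G)\to\colim_k\pi_q(B_k^G)$ for all $q\geq0$, as required.

The case $V=lN$ follows from (i) and the formula $\nu_{W+W'}=\Omega^W(\nu_{W'})\circ\nu_W$. For general $V$ consider the units
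\[ X\to\Omega^V(X\wedge S^V)\to\Omega^{V+V'}(X\wedge S^{V+V'})\to\Omega^{V+V'+V}(X\wedge S^{V+V'+V}). \]
The first two compose to $\nu_{V+V'}$ and the last two to $\Omega^V(\nu_{V'+V})$. Both composites are $R$-equivalences, so all three maps are, by the 2-out-of-6 property of weak equivalences.

(iii) The adjoint of $f$ is $\Omega^V(f)\circ\nu_V$, so this follows from (i) and (ii).
\end{proof}

\subsection{The inverse}

\begin{Theorem}\label{theo:inverse}
The functor $D$ preserves $G$-level equivalences and takes values in $G\Omega$-spectra. If $Z$ is a symmetric and $Y$ an orthogonal $G\Omega$-spectrum, then
\[ Z\xr{a}RZ\xleftarrow{b}UDZ\qquad\text{and}\qquad Y\xr{a}RY\xleftarrow{b}DUY \]
consist of $G$-level equivalences. Hence, in the localizations at the $G$-level equivalences, $U$ restricts to an equivalence between the full subcategories of $G\Omega$-spectra.
\end{Theorem}
\begin{proof}
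Let $V$ and $W$ be representations of a subgroup $H$. If $f$ is a $G$-level equivalence, then $f\wedge S^V$ is an $R$-equivalence by Lemma \ref{lem:susp}, because its adjoint is $\nu_V\circ f$. So $(Df)(V)=\omega(f\wedge S^V)$ is an $H$-weak equivalence. The adjoint structure map $(DX)(V)\to\Omega^W(DX)(V+W)$ is the composite
\[ \omega(X\wedge S^V)\xr{\omega(\nu_W)}\omega\big(\Omega^W(X\wedge S^{V+W})\big)\xr{\ \simeq\ }\Omega^W\omega(X\wedge S^{V+W}), \]
which is an $H$-weak equivalence by the same lemma.

The maps $a$ are level equivalences by Lemma \ref{lem:basic}. At an $H$-set $M$, respectively an $H$-representation $V$, the maps $b$ are obtained by applying $\omega$ to
\[ Z\wedge S^M\to\sh^MZ\qquad\text{and}\qquad UY\wedge S^V\to U\sh^VY. \]
The adjoints $\alpha_M$ and $U\alpha_V$ of these morphisms are $H$-level equivalences by assumption. So both morphisms are $R$-equivalences by Lemma \ref{lem:susp}(iii).
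\end{proof}

\begin{Remark}
For a general symmetric spectrum $X$, the map $b$ is not a level equivalence, and $DX$ records the naive rather than the derived homotopy groups of $X$. We only use $D$ as an inverse on $G\Omega$-spectra. This is why semistability does not come up.
\end{Remark}

\subsection{Homotopy pullbacks}
The functor $D$ also supplies the exactness property that is behind right properness. We write $B\times^h_EC$ for the levelwise homotopy pullback. An \emph{$h$-cofibration} is a morphism with the homotopy extension property.

\begin{Lemma}\label{lem:pullback}
Let $Q=B\cup_AC$ be a pushout of symmetric $G$-spectra along an $h$-cofibration $A\to B$, and let $p\colon Q\to E$ be a morphism. If the induced map $A\to B\times^h_EC$ is an $R$-equivalence, then so is $p$.
\end{Lemma}
\begin{proof}
The hypotheses are inherited by shifts and restrictions, so it suffices to show that $\omega p=(Dp)(0)$ is a $G$-weak equivalence. As $Dp$ is a morphism of $G\Omega$-spectra, Lemmas \ref{lem:basic} and \ref{lem:orth} reduce us to showing that it is a $\upi_*$-isomorphism. By (O2) this holds if $D$ takes both squares $(A,B,C,Q)$ and $(A,B,C,E)$ to exact squares.

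The functor $X\mapsto\Sigma^\infty X(kN)$ takes the first square to a pushout along an $h$-cofibration, which is exact. Exactness is preserved by $\Omega^{kN}$, which commutes with homotopy pullbacks, and by telescopes, which commute with double mapping cylinders. This settles the first square.

For the second square, let $V$ be a representation of a subgroup. Up to weak equivalence, the map $DA\to DB\times^h_{DE}DC$ is given in level $V$ by applying $\omega$ to
\[ A\wedge S^V\to(B\wedge S^V)\times^h_{E\wedge S^V}(C\wedge S^V). \]
The adjoint of this morphism is $A\to B\times^h_EC$ followed by the homotopy pullback of the units $\nu_V$. It is an $R$-equivalence by Lemma \ref{lem:susp}(ii), since $R$ commutes with homotopy pullbacks. By Lemma \ref{lem:susp}(iii), $DA\to DB\times^h_{DE}DC$ is therefore a $G$-level equivalence.
\end{proof}

\section{Global equivalences}\label{sec:global}

\subsection{Trivial actions}\label{sec:trivial}
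To pass from a fixed group to global statements we need the following form of the adjunction $(L,U)$.

\begin{Prop}\label{prop:adj}
Let $X$ be a flat symmetric spectrum, given the trivial $G$-action, and let $Y$ be an orthogonal $G$-spectrum. Then
\[ [LX,Y]_G\to[X,UY]_G,\qquad g\mapsto Ug\circ\eta_X, \]
is bijective.
\end{Prop}
\begin{proof}
Let $\U$ be the sum of countably many regular representations of $G$, and let $\Lin(M)$ be the space of linear isometric embeddings of an index $M$ into $\U$. For a $G$-spectrum $Z$ of either kind define a $G$-spectrum $Z^\flat$ and a spectrum $\Phi Z$ by
\[ Z^\flat(M)=\map(\Lin(M)_+,Z(M)),\qquad\Phi Z=(Z^\flat)^G. \]
The structure map of $Z^\flat$ sends $\varphi\wedge x$ to $e\mapsto\sigma(\varphi(e|_M)\wedge x)$. For an $H$-index $M$ the space $\Lin(M)$ is $H$-equivariantly contractible \cite[Prop. 1.1.21]{Sch18}. So the inclusion of the constant maps $\iota\colon Z\to Z^\flat$ is a $G$-level equivalence.

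Next, $\Phi$ takes $G$-level equivalences to global level equivalences. Indeed, for a faithful $K$-index $M$ we have
\[ (\Phi Z)(M)^K=\map^{G\times K}(\Lin(M)_+,Z(M)). \]
The space $\Lin(M)$, a union of Stiefel manifolds, is a cofibrant $(G\times K)$-space \cite[Prop. 1.1.19]{Sch18}, and $K$ acts freely on it. So each of its isotropy groups is the graph $\Gamma$ of a homomorphism $\psi\colon H\to K$ with $H\leq G$, and $Z(M)^\Gamma=Z(\psi^*M)^H$. A $G$-level equivalence induces weak equivalences on these fixed points, hence on the mapping space.

We claim that, on the localizations, $\Phi$ is right adjoint to the trivial action functor. The unit is $u=\iota^G\colon X\to\Phi X$, and the counit is $c=\iota^{-1}\circ\kappa$, where $\kappa\colon\Phi Z\to Z^\flat$ is the inclusion. The identity $c\circ u=\id$ is clear. The other triangle identity says that
\[ \Phi(\kappa)\circ u,\ \Phi(\iota)\colon\ \Phi Z\to\Phi(Z^\flat) \]
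agree in the localization. In level $M$ the target is $\map^G((\Lin(M)\times\Lin(M))_+,Z(M))$, and the two maps are induced by the two projections. Restriction to the diagonal is thus a common left inverse. As $\Phi(\iota)$ is invertible in the localization, the two maps agree there.

Finally, $U$ commutes with $\Phi$ and with $c$. We obtain a commutative square
\[ \xymatrix{[LX,\Phi Y]\ar[r]\ar[d]_\cong&[X,U\Phi Y]\ar[d]^\cong\\ [LX,Y]_G\ar[r]&[X,UY]_G.} \]
The upper map is bijective because $(L,U)$ is a Quillen pair for the level model structures, $X$ is cofibrant and every orthogonal spectrum is level fibrant.
\end{proof}

\subsection{Detecting global equivalences}

\begin{Theorem}\label{theo:detect}\leavevmode
\begin{enumerate}[(i)]
\item A morphism $f$ of orthogonal spectra is a $\Fin$-equivalence if and only if $Uf$ is a global equivalence.
\item For every flat symmetric spectrum $X$, the unit $\eta_X\colon X\to ULX$ is a global equivalence.
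\item A morphism $f$ between flat symmetric spectra is a global equivalence if and only if $Lf$ is a $\Fin$-equivalence.
\end{enumerate}
\end{Theorem}
\begin{proof}
Fix a group $G$. By Lemmas \ref{lem:basic} and \ref{lem:orth}, if $f$ is a $\upi_*$-isomorphism of orthogonal $G$-spectra, then both $f$ and $Uf$ are $G$-stable equivalences. This applies in particular to $a\colon T\to RT$.

(i) One direction has just been shown. If $Uf$ is a $G$-stable equivalence, then so is $URf=RUf$, since $Ua$ is one. It is a morphism of $G\Omega$-spectra and hence a $G$-level equivalence. So $f$ is a $\upi_*$-isomorphism by Lemma \ref{lem:orth}.

(ii) We must show that $[\eta_X,Z]_G$ is bijective for every symmetric $G\Omega$-spectrum $Z$. By Theorem \ref{theo:inverse} we may assume that $Z=UY$ for an orthogonal $G\Omega$-spectrum $Y$. In the commutative diagram
\[ \xymatrix{[RLX,Y]_G\ar[r]^-U\ar[d]_{a^*}&[URLX,UY]_G\ar[d]^{(Ua)^*}\\ [LX,Y]_G\ar[r]^-U&[ULX,UY]_G\ar[r]^-{\eta_X^*}&[X,UY]_G} \]
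the vertical maps are bijective by the first paragraph, the upper map by Theorem \ref{theo:inverse}, and the lower composite by Proposition \ref{prop:adj}. So $\eta_X^*$ is bijective.

(iii) This follows from (i) and (ii).
\end{proof}

\section{Model structures}\label{sec:model}

From now on symmetric spectra may consist of spaces or of simplicial sets. In the simplicial case $L$ stands for $L\circ|-|$. This functor is still strong monoidal and cocontinuous, takes flat cofibrations to cofibrations, and satisfies Theorem \ref{theo:detect}(iii). By Lemma \ref{lem:basic}, every positive global level equivalence is a global equivalence.

\subsection{Pushouts and pullbacks}

\begin{Prop}\label{prop:squares}
Suppose that the square of symmetric spectra
\[ \xymatrix{A\ar[r]\ar[d]&B\ar[d]\\ C\ar[r]&E} \]
is a pushout along a flat cofibration, or a pullback along a positive global level fibration. Then any one of its sides is a global equivalence if and only if the opposite side is.
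\end{Prop}
\begin{proof}
Realization preserves both hypotheses, so we may work with spaces. Choose a flat $A'$ and flat cofibrations $B'\leftarrow A'\to C'$, together with a global level equivalence from this diagram to $B\leftarrow A\to C$. Consider the induced map $p\colon Q=B'\cup_{A'}C'\to E$. In the pushout case $p$ is a global level equivalence by left properness of the level model structure. In the pullback case $A'\to B'\times^h_EC'$ is a positive global level equivalence, hence an $R$-equivalence for every $G$. As flat cofibrations are $h$-cofibrations, $p$ is then a global equivalence by Lemmas \ref{lem:pullback} and \ref{lem:basic}.

We may thus replace the square by $(A',B',C',Q)$. The functor $L$ takes this to a homotopy pushout in the $\Fin$-global model structure. There the claim holds by stability, since opposite sides have the same homotopy cofiber. Theorem \ref{theo:detect}(iii) finishes the proof.
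\end{proof}

\begin{Cor}\label{cor:acyclic}
A flat cofibration $f\colon A\to B$ is a global equivalence if and only if $Lf$ is an acyclic cofibration in the $\Fin$-global model structure.
\end{Cor}
\begin{proof}
By Proposition \ref{prop:squares}, $f$ is a global equivalence if and only if $*\to B/A$ is one. Since $B/A$ is flat, this means that $L(B/A)=LB/LA$ is $\Fin$-equivalent to a point. By left properness and stability, that holds if and only if the cofibration $Lf$ is acyclic.
\end{proof}

\subsection{Stable model structure}
We treat the absolute and the positive case together. In the positive case, all sets $M$ below are non-empty, and flat cofibrations, level fibrations and global $\Omega$-spectra are meant in the positive sense.

For finite $G$-sets $M$ and $P$ with $M$ faithful, let $\lambda\colon F^G_{M+P}S^P\to F^G_MS^0$ be the morphism that corepresents \eqref{eq:omega}. Its source and target are flat, so the inclusion $\bar\lambda\colon F^G_{M+P}S^P\to\Cyl(\lambda)$ into the mapping cylinder is a flat cofibration. Let $J$ consist of $J^{lev}$ and the pushout products $i\,\square\,\bar\lambda$, where $(G,M,P)$ runs through a set of representatives of such triples.

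\begin{Lemma}\label{lem:J}\leavevmode
\begin{enumerate}[(i)]
\item Every relative $J$-cell complex is a flat cofibration and a global equivalence.
\item A morphism $X\to*$ has the right lifting property for $J$ if and only if $X$ is a level fibrant global $\Omega$-spectrum.
\item A global equivalence with the right lifting property for $J$ has it for $I$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(i) The morphism $L\lambda$ corepresents \eqref{eq:omega} for orthogonal spectra. So it is a morphism of cofibrant objects that induces weak equivalences on mapping spaces into all fibrant objects of the $\Fin$-global model structure, and hence it is a $\Fin$-equivalence. It follows that $L$ takes the flat cofibrations in $J$, and therefore all relative $J$-cell complexes, to acyclic cofibrations. Now apply Corollary \ref{cor:acyclic}.

(ii) Lifting for $J^{lev}$ means that $X$ is level fibrant. In that case $\map(\bar\lambda,X)$ is a fibration, and lifting for all $i\,\square\,\bar\lambda$ means that it is acyclic. Up to homotopy equivalence it is the map \eqref{eq:omega}.

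(iii) Let $p\colon X\to Y$ be such a morphism. It is a level fibration, its fiber $F$ is a global $\Omega$-spectrum by (ii), and $F\to*$ is a global equivalence by Proposition \ref{prop:squares}. We first show that $F(M)^G$ is weakly contractible for every faithful $G$-set $M$; for this we may realize $F$. Put $N=G\sqcup G$. As $N$ is faithful and non-empty, $Z=\Omega^N\sh^NF$ is a $G\Omega$-spectrum. Moreover, for $H\leq G$ the map $\alpha_N\colon F\to Z$ is a weak equivalence on $H$-fixed points at all faithful $H$-sets (non-empty ones, in the positive case). By Lemma \ref{lem:basic}, $\alpha_N$ is a $G$-stable equivalence, and therefore $Z\to*$ is a $G$-level equivalence. So $F(M)^G\simeq Z(M)^G\simeq*$.

Now let $M+1$ be $M$ with a fixed point added, and take $P=1$ in the definition of $\lambda$. The fibration $p(M+1)^G$ has weakly contractible fiber, so it is acyclic over the path component of the base point. Since $S^1$ is connected, $\map(F^G_{M+1}S^1,p)=\Omega(p(M+1)^G)$ is an acyclic fibration. The lifting property for all $i\,\square\,\bar\lambda$ says that $\map(\Cyl(\lambda),p)$ is an acyclic fibration followed by a base change of this map. So it is an acyclic fibration, and so is its retract $\map(F^G_MS^0,p)=p(M)^G$. This is the lifting property for $I$.
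\end{proof}

\begin{Theorem}[Global model structures]\label{theo:model}
The global equivalences and the (positive) flat cofibrations are the weak equivalences and cofibrations of a proper and monoidal model structure on symmetric spectra of spaces or of simplicial sets. It is cofibrantly generated by $I$ and $J$. Its fibrant objects are the (positive) global $\Omega$-spectra that are (positive) level fibrant; the last condition is automatic for spaces.
\end{Theorem}
\begin{proof}
We check the hypotheses of the recognition theorem \cite[Thm. 2.1.19]{Hov99}. By their definition, global equivalences satisfy 2-out-of-3 and are closed under retracts. The domains of $I$ and $J$ are finite $I$-cell complexes, hence small relative to flat cofibrations. A morphism with the right lifting property for $I$ is a (positive) global level equivalence, hence a global equivalence, and it lifts against $J$ because $J$ consists of $I$-cofibrations. The two remaining hypotheses are parts (i) and (iii) of Lemma \ref{lem:J}, and part (ii) identifies the fibrant objects.

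All cofibrations are flat and all fibrations are positive global level fibrations, so properness follows from Proposition \ref{prop:squares}. The pushout product $f\,\square\,g$ of two cofibrations is a cofibration by Proposition \ref{prop:level}. If $f$ is acyclic, then so are $Lf$ and $L(f\,\square\,g)\cong Lf\,\square\,Lg$, and hence $f\,\square\,g$, by Corollary \ref{cor:acyclic} and (O3). For the unit axiom, let $q$ be a cofibrant replacement of the flat spectrum $\mathbb{S}$ and let $X$ be cofibrant. Then $Lq$ is a $\Fin$-equivalence of cofibrant objects, and hence so is $Lq\wedge LX\cong L(q\wedge X)$. By Theorem \ref{theo:detect}(iii), $q\wedge X$ is a global equivalence.
\end{proof}

\subsection{Comparison to orthogonal spectra}

\begin{Theorem}\label{theo:quillen}
The pair $(L,U)$ is a Quillen equivalence between symmetric spectra of spaces with the (positive) global model structure and orthogonal spectra with the $\Fin$-global model structure. Realization and singular complex form a Quillen equivalence between the (positive) global model structures on symmetric spectra of simplicial sets and of spaces.
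\end{Theorem}
\begin{proof}
The functor $L$ preserves cofibrations, and it preserves acyclic cofibrations by Corollary \ref{cor:acyclic}. Let $X$ be cofibrant and $g\colon LX\to T$ a morphism. By Theorem \ref{theo:detect}(i) and (ii), $g$ is a $\Fin$-equivalence if and only if its adjoint $Ug\circ\eta_X$ is a global equivalence. This proves the first statement. Realization preserves (positive) flat cofibrations, it preserves and reflects global equivalences by Section \ref{sec:equiv}, and the counit of its adjunction with the singular complex is a global level equivalence. This proves the second.
\end{proof}

\end{document}
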